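\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\PV}{\mathrm{p.v.}\!}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}\Large\bf
An elementary proof of the asymptotic expansion of the recurrence coefficients for the generalized Jacobi weight
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Vanlessen proved by Riemann-Hilbert analysis that the recurrence coefficients for a weight on $[-1,1]$ with finitely many algebraic singularities have complete asymptotic expansions, and he found the terms of order $1/n$. We give a short proof of this theorem in full generality. One integration by parts on the unit circle expresses the recurrence coefficients through a Cauchy transform. At each singularity, the limit of this transform follows from a reflection and Szeg\H{o}'s $L^2$ theorem. Summation by parts then yields the terms of the expansion one at a time.
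\end{abstract}

\section{Introduction}

Let $h$ be real analytic and strictly positive on $[-1,1]$, and let
\begin{equation}\label{w}
 w(x)=(1-x)^\alpha(1+x)^\beta h(x)\prod_{\nu=1}^{n_0}|x-x_\nu|^{2\lambda_\nu},\qquad -1<x<1,
\end{equation}
where $-1<x_1<\dots<x_{n_0}<1$ and $\alpha,\beta,2\lambda_\nu>-1$. This is the generalized Jacobi weight. We write $\theta_\nu=\arccos x_\nu$. The orthonormal polynomials $p_n$ for $w$, with positive leading coefficients, determine the recurrence coefficients $a_n$ and $b_n$ through
\[
 xp_n(x)=a_{n+1}p_{n+1}(x)+b_np_n(x)+a_np_{n-1}(x).
\]

Golinskii \cite{Golinskii} showed that $a_n-1/2$ and $b_n$ are $O(1/n)$. The term of order $1/n$ was found by Nevai \cite{Nevai} for even weights with a singularity at the origin. For one interior singularity in general position, possibly with a jump, it was conjectured by Magnus \cite{Magnus} from a numerical study of Freud's equations. Complete expansions were obtained by Kuijlaars, McLaughlin, Van Assche and Vanlessen \cite{KMVV} for $n_0=0$, and by Vanlessen \cite{Vanlessen} for every $n_0$. Our purpose is to give a simple proof of this last result.

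\begin{theorem}[Vanlessen]\label{main}
For the weight \eqref{w} and every $K\ge1$ we have, as $n\to\infty$,
\begin{equation}\label{expansion}
 a_n=\frac12+\sum_{k=1}^K\frac{A_k(n)}{n^k}+O(n^{-K-1}),\qquad
 b_n=\sum_{k=1}^K\frac{B_k(n)}{n^k}+O(n^{-K-1}).
\end{equation}
Here $A_k(n)$ and $B_k(n)$ are explicitly computable trigonometric polynomials in $2n\theta_1,\dots,2n\theta_{n_0}$. The first ones are
\begin{align}
 A_1(n)&=-\frac12\sum_{\nu=1}^{n_0}\lambda_\nu\sqrt{1-x_\nu^2}\,\cos(2n\theta_\nu-\Phi_\nu),\label{A1}\\
 B_1(n)&=-\sum_{\nu=1}^{n_0}\lambda_\nu\sqrt{1-x_\nu^2}\,\cos\bigl((2n+1)\theta_\nu-\Phi_\nu\bigr),\label{B1}
\end{align}
with the phases
\begin{equation}\label{Phi}
\begin{split}
 \Phi_\nu={}&\Bigl(\alpha+\lambda_\nu+\sum_{k=\nu+1}^{n_0}2\lambda_k\Bigr)\pi
 -\Bigl(\alpha+\beta+\sum_{k=1}^{n_0}2\lambda_k\Bigr)\theta_\nu\\
 &-\frac{\sqrt{1-x_\nu^2}}{\pi}\;\PV\int_{-1}^1\frac{\log h(t)}{\sqrt{1-t^2}}\,\frac{dt}{t-x_\nu}.
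\end{split}
\end{equation}
\end{theorem}

The proofs known to us all use the steepest descent method for Riemann-Hilbert problems. Besides \cite{Vanlessen}, which builds on \cite{KMVV}, there is the analysis on the unit circle by Mart\'{\i}nez-Finkelshtein, McLaughlin and Saff \cite{MMS}, and there are the extensions to weights with jumps in \cite{DIK,FMS}. In each of them one constructs local parametrices from Bessel or confluent hypergeometric functions, verifies their jumps and their matching with an outer parametrix, and expands the solution of a small-norm problem.

The proof below needs no parametrices, special functions or singular integral equations, and it does not use the bound of Golinskii. We quote three textbook facts about general orthogonal polynomials: the Szeg\H{o} recurrence \eqref{rec}, Szeg\H{o}'s $L^2$ theorem \eqref{szego}, which comes with no rate of convergence, and the Geronimus relations \eqref{geronimus}. The whole local analysis, at the endpoints as well as at the interior singularities, is reduced to the computation of one limit (Proposition \ref{local}).

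Several of the ingredients have a history. Deriving equations for recurrence coefficients by integration by parts is the method of Freud \cite{Freud}, and it was Magnus's approach to the present problem. The identities of Section \ref{sec:freud} are variants of known ones on the unit circle, see Ismail and Witte \cite{IW} and Forrester and Witte \cite{FW}. In Section \ref{sec:local} we neutralize distant singularities with a fixed polynomial factor, a device from the comparative asymptotics of M\'at\'e, Nevai and Totik \cite{MNT}. Complete expansions were derived from Freud equations for exponential weights by Bauldry, M\'at\'e and Nevai \cite{BMN}; see \cite{CFJ} for a recent application. Their theorem excludes characteristic roots on the unit circle, and such roots occur here at every singularity. The steps that we have not seen elsewhere are the reflection argument of Section \ref{sec:local} and the treatment of these roots in Section \ref{sec:induction}.

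Section \ref{sec:freud} states the result on the circle and derives the exact identities. Section \ref{sec:local} computes the limit at a singularity. In Section \ref{sec:asymptotics} we obtain the expansion by induction and return to the interval.

\section{A Freud equation on the unit circle}\label{sec:freud}

\subsection{Orthogonal polynomials on the circle}

Let $\sigma$ be normalized arc length on the unit circle $\T$. We work with the weight
\begin{equation}\label{W}
 W(s)=e^{V(s)}\prod_{j=1}^m|s-\zeta_j|^{2\mu_j},\qquad s\in\T,
\end{equation}
where the points $\zeta_j\in\T$ are distinct and $\mu_j>-1/2$. The function $V(z)=\sum_{l\in\mathbb Z}V_lz^l$ is real on $\T$ and analytic in a neighborhood of an annulus $r\le|z|\le1/r$, with $0<r<1$. The positively oriented boundary of this annulus is denoted by $\Gamma$.

Let $\varphi_n$ be the orthonormal polynomials, with positive leading coefficients, for the inner product $\langle f,g\rangle=\int f\bar gW\,d\sigma$. Put
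\[
 u_n(z)=z^n\,\overline{\varphi_n(1/\bar z)},\qquad v_n(z)=z\varphi_n(z),\qquad
 S_n=\operatorname{span}\{z,z^2,\dots,z^n\}.
\]
Then $u_n$ and $v_n$ are unit vectors orthogonal to $S_n$, and $v_n(s)=s^{n+1}\overline{u_n(s)}$ on $\T$. The Szeg\H{o} recurrence \cite[Theorem 1.5.2]{Simon} says that
\begin{equation}\label{rec}
 \rho_nu_{n+1}=u_n-c_nv_n,\qquad \rho_nv_{n+1}=z(v_n-\bar c_nu_n),\qquad \rho_n=\sqrt{1-|c_n|^2},
\end{equation}
with $|c_n|<1$. The $c_n$ are the Verblunsky coefficients, called $\alpha_n$ in \cite{Simon}. By the first relation and induction, $u_n$ has no zeros on $\T$. By the second and $\varphi_{n+1}\perp u_n$, we have $c_n=\langle u_n,v_n\rangle$.

The Szeg\H{o} function of $W$ is
\begin{equation}\label{D}
 D(z)=\exp\Bigl(\frac{V_0}2+\sum_{l\ge1}V_lz^l\Bigr)\prod_{j=1}^m(1-z/\zeta_j)^{\mu_j},\qquad |z|<1,
\end{equation}
with principal branches. It belongs to the Hardy space $H^2$, and $|D|^2=W$ on $\T$. Szeg\H{o}'s theorem \cite[Theorem 2.4.1]{Simon}, valid for every weight with integrable logarithm, states that
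\begin{equation}\label{szego}
 U_n:=u_nD\longrightarrow1\qquad\text{in }L^2(\sigma).
\end{equation}
To each singularity we attach the unimodular number
\begin{equation}\label{omega}
 \omega_j=\lim_{t\uparrow1}\ \overline{D(t\zeta_j)}\big/D(t\zeta_j).
\end{equation}
Finally, let $\Xi$ be the multiplicative group generated by $\zeta_1,\dots,\zeta_m$.

We will deduce Theorem \ref{main} from its counterpart on the circle, which is proved in Section \ref{sec:induction}. For the Riemann-Hilbert version, see \cite[Theorems 1 and 3]{MMS}.

\begin{theorem}\label{circle}
The coefficients $c_n$ have a complete asymptotic expansion $c_n\sim\sum_{k\ge1}C_k(n)n^{-k}$. Each $C_k(n)$ is an explicitly computable finite linear combination of the sequences $\xi^n$, $\xi\in\Xi$, and
\begin{equation}\label{C1}
 C_1(n)=-\sum_{j=1}^m\mu_j\omega_j\zeta_j^{-n-1}.
\end{equation}
\end{theorem}

\subsection{Identities for two Cauchy transforms}

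For $z\in\Gamma\cup\{\zeta_1,\dots,\zeta_m\}$ define
\[
 k_z(s)=\frac{s+z}{s-z},\qquad P_n(z)=\langle k_zu_n,u_n\rangle,\qquad
 Q_n(z)=\langle(k_z+1)u_n,v_n\rangle,
\]
and write $Q_n^\#(z)=\overline{Q_n(1/\bar z)}$. For $z=\zeta_j$ the integrals are principal values. These exist because, for $s=\zeta_je^{it}$ and every smooth function $f$,
\begin{equation}\label{pv}
 k_{\zeta_j}(s)=-i\cot(t/2),\qquad f(s)W(s)=|t|^{2\mu_j}\bigl(\mathrm{const}+O(t)\bigr)\quad\text{as }t\to0,
\end{equation}
and $2\mu_j>-1$. In particular $P_n(\zeta_j)$ is purely imaginary.

\begin{lemma}\label{identities}
The Verblunsky coefficients satisfy the Freud equation
\begin{equation}\label{freud}
 \Bigl(n+1+\sum_{j=1}^m\mu_j\Bigr)c_n=\sum_{j=1}^m\mu_jQ_n(\zeta_j)-\frac1{4\pi i}\oint_\Gamma Q_n(z)V'(z)\,dz.
\end{equation}
On $\Gamma\cup\{\zeta_1,\dots,\zeta_m\}$ we have
\begin{align}
 \rho_n^2P_{n+1}&=(1+|c_n|^2)P_n+c_nQ_n^\#-\bar c_nQ_n,\label{recP}\\
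 \rho_n^2\,zQ_{n+1}&=Q_n-2c_nP_n-c_n^2Q_n^\#.\label{recQ}
\end{align}
At the singularities we also have
\begin{equation}\label{PQ}
 v_n(\zeta_j)Q_n(\zeta_j)=u_n(\zeta_j)\bigl(P_n(\zeta_j)-1\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\partial=s\,d/ds=-i\,d/d\theta$, where $s=e^{i\theta}$. Then $\partial\bar f=-\overline{\partial f}$ and $\partial W=(sV'+\sum_j\mu_jk_{\zeta_j})W$. Integrate $\partial(u_n\bar v_nW)$ over $\T$ with arcs of length $2\varepsilon$ centered at the $\zeta_j$ removed. By \eqref{pv}, the two boundary terms at $\zeta_j$ add up to $O(\varepsilon^{2\mu_j+1})$. Letting $\varepsilon\to0$ gives
\[
 \langle u_n,\partial v_n\rangle-\langle\partial u_n,v_n\rangle
 =\sum_j\mu_j\bigl(Q_n(\zeta_j)-c_n\bigr)+\langle sV'u_n,v_n\rangle.
\]
Both $\partial u_n$ and $\partial v_n-(n+1)v_n$ lie in $S_n$, so the left side is $(n+1)c_n$. We obtain \eqref{freud} on inserting Cauchy's formula
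\[
 sV'(s)=-\frac1{4\pi i}\oint_\Gamma(k_z(s)+1)V'(z)\,dz.
\]

Next, since $|u_n|=|v_n|$ on $\T$, the recurrence \eqref{rec} gives there
\begin{align*}
 \rho_n^2|u_{n+1}|^2&=(1+|c_n|^2)|u_n|^2-\bar c_nu_n\bar v_n-c_nv_n\bar u_n,\\
 \rho_n^2\,s\,u_{n+1}\bar v_{n+1}&=u_n\bar v_n-2c_n|u_n|^2+c_n^2v_n\bar u_n.
\end{align*}
Integrate the first line against $k_zW\,d\sigma$ and the second against $(k_z-1)W\,d\sigma$. We have $s(k_z-1)=z(k_z+1)$ and $\langle k_zu_n,v_n\rangle=Q_n-c_n$. Since $\overline{k_{1/\bar z}}=-k_z$ on $\T$, also $\langle k_zv_n,u_n\rangle=\bar c_n-Q_n^\#$. This yields \eqref{recP} and \eqref{recQ}.

Finally, for $\zeta=\zeta_j$ the function
\[
 v_n(\zeta)(k_\zeta+1)u_n-u_n(\zeta)(k_\zeta-1)v_n
 =2\zeta s\,\frac{\varphi_n(\zeta)u_n(s)-u_n(\zeta)\varphi_n(s)}{s-\zeta}
\]
belongs to $S_n$. Its orthogonality to $v_n$ is \eqref{PQ}.
\end{proof}

\section{Local analysis at the algebraic singularity $\zeta_j$}\label{sec:local}

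By \eqref{freud} we need to know $Q_n(\zeta_j)$ for large $n$. We cannot insert \eqref{szego} directly, because the kernel $k_{\zeta_j}$ is unbounded. However, orthogonality allows us to replace $\bar v_n$ by the mirror image of $u_n$ in the diameter through $\zeta_j$, times a fixed factor. The product of $u_n$ with its mirror image is even about $\zeta_j$ and the kernel is odd, so the pole drops out.

\begin{proposition}\label{local}
For each $j$ we have $\zeta_j^{n+1}Q_n(\zeta_j)\to-\omega_j$ and $P_n(\zeta_j)\to0$ as $n\to\infty$.
\end{proposition}

\begin{proof}
Taking absolute values in \eqref{PQ} gives $|Q_n(\zeta_j)|^2=1+|P_n(\zeta_j)|^2$, so the second limit follows from the first. Passing from $W(s)$ to $W(\zeta_js)$ replaces $u_n(z)$, $v_n(z)$, $D(z)$ by $u_n(\zeta_jz)$, $\zeta_j^{-n-1}v_n(\zeta_jz)$, $D(\zeta_jz)$. We may therefore assume that $\zeta_j=1$.

Fix a polynomial $R$ with $R(0)=0$ and $R(1)=1$ that vanishes at $\zeta_l$ and $\bar\zeta_l$, for all $l\ne j$, to so high an order that
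\[
 H(z)=R(z)\,\overline{D(\bar z)}\big/D(z)
\]
is bounded in the unit disk. This is possible because the factors $(1-z)^{\mu_j}$ cancel. For the same reason $H$ is analytic at $1$. We have $H(1)=\omega_j$ and $H(0)=0$. Let $d$ be the degree of $R$.

The polynomial $F_n(z)=z^{n+1}u_n(1/z)$ satisfies $F_n(\bar s)=\overline{v_n(s)}$ on $\T$, and it agrees with $Ru_n$ at $z=0$ and at $z=1$. Hence we can write
\[
 \frac{F_n(z)-R(z)u_n(z)}{1-z}=\sum_{l=1}^{n+d-1}t_{n,l}z^l.
\]
Since $k_1(s)+1=2/(1-\bar s)$ and $W=D\bar D$, it follows that
\begin{equation}\label{split}
 Q_n(1)=2\sum_{l=1}^{n+d-1}t_{n,l}\langle u_n,s^l\rangle
 +\PV\int U_n(s)U_n(\bar s)\,\frac{2H(\bar s)}{1-\bar s}\,d\sigma(s).
\end{equation}

\emph{The sum tends to $0$.} By orthogonality only the $d-1$ terms with $l>n$ remain. For these, $t_{n,l}$ is the sum of the coefficients of $Ru_n$ in degrees above $l$. It involves only the top $d-1$ coefficients of $u_n$, which are the conjugates of the first $d-1$ Taylor coefficients of $\varphi_n$. Those are bounded in $n$, because $\varphi_n$ is the product of the fixed analytic function $1/D$ and the unit vector $\varphi_nD$ of $H^2$. So the remaining $t_{n,l}$ are bounded. Moreover, $\int s^lD\,d\sigma=0$ for $l\ge1$, and therefore
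\[
 |\langle u_n,s^l\rangle|=\Bigl|\int(U_n-1)\,\overline{s^lD}\,d\sigma\Bigr|
 \le\|U_n-1\|_{L^2(\sigma)}\|D\|_{L^2(\sigma)}\longrightarrow0.
\]

\emph{The integral tends to $-\omega_j$.} The measure $U_n(s)U_n(\bar s)\,d\sigma(s)$ is invariant under $s\mapsto\bar s$. So in \eqref{split} we may replace $2H(\bar s)/(1-\bar s)$ by its even part
\[
 \frac{H(s)}{1-s}+\frac{H(\bar s)}{1-\bar s}=\omega_j+G(s)+G(\bar s),\qquad
 G(z)=\frac{H(z)-\omega_j}{1-z}.
\]
Here we used $(1-s)^{-1}+(1-\bar s)^{-1}=1$. The function $G$ is bounded and analytic in the disk, and $U_n(s)U_n(\bar s)\to1$ in $L^1(\sigma)$ by \eqref{szego}. Thus the integral converges to $\omega_j+2G(0)=-\omega_j$.
\end{proof}

\section{Asymptotics of the recurrence coefficients}\label{sec:asymptotics}

\subsection{Summation of asymptotic expansions}

For an integer $K\ge0$, let $\E_K$ be the set of sequences that equal a finite sum of terms
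\[
 C\,\xi^nn^{-k},\qquad C\in\mathbb C,\quad \xi\in\Xi,\quad k\in\{0,1,2,\dots\},
\]
plus a remainder $O(n^{-K})$. We use the same notation for sequences of continuous functions on $\Gamma$. In that case $C$ is a continuous function on $\Gamma$ and the remainder is uniform. Thus $\E_0$ consists of the bounded sequences. Each $\E_K$ is an algebra, closed under conjugation, under $\#$ and under the shift $n\mapsto n+1$, and $n^{-1}\E_K\subset\E_{K+1}\subset\E_K$. We write $\Delta y_n=y_{n+1}-y_n$.

\begin{lemma}\label{sum}
\textup{(a)} If $\Delta y_n\in n^{-2}\E_K$, then $y_n$ converges and $y_n-\lim y_n\in n^{-1}\E_K$.

\textup{(b)} If $y_n$ is uniformly bounded on $\Gamma$ and $zy_{n+1}-y_n\in n^{-1}\E_K$ there, then $y_n\in n^{-1}\E_K$.
\end{lemma}

\begin{proof}
Put $f_n=\tau y_{n+1}-y_n$, with $\tau=1$ in (a) and $\tau=z$ in (b). A term $C\xi^nn^{-k}$ of $f_n$ is removed, at the cost of terms of higher order, by subtracting from $y_n$ the sequence
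\[
 \frac{C\xi^nn^{-k}}{\tau\xi-1}\quad\text{if }\tau\xi\ne1,\qquad\qquad
 \frac{Cn^{1-k}}{1-k}\quad\text{if }\tau\xi=1.
\]
The second case occurs only in (a), where $k\ge2$. So all the subtracted sequences lie in $n^{-1}\E_K$. After finitely many subtractions we have $f_n=O(n^{-K-2})$ in (a) and $f_n=O(n^{-K-1})$ in (b). Then in (a), $y_n-\lim y_n=-\sum_{l\ge n}f_l$. In (b),
\[
 y_n=-\sum_{l\ge n}z^{l-n}f_l\quad\text{for }|z|=r,\qquad
 y_n=z^{1-n}y_1+\sum_{l=1}^{n-1}z^{l-n}f_l\quad\text{for }|z|=1/r.
\]
All three expressions are $O(n^{-K-1})$.
\end{proof}

\subsection{Asymptotic expansion of $c_n$}\label{sec:induction}

\begin{proof}[Proof of Theorem \ref{circle}]
We show by induction on $K$ that
\begin{equation}\label{hyp}
 P_n,\,Q_n\in\E_K\qquad\text{on $\Gamma$ and at every $\zeta_j$.}
\end{equation}
For $K=0$ this holds at $\zeta_j$ by Proposition \ref{local}. It holds on $\Gamma$ because there $k_z$ is uniformly bounded and $u_n,v_n$ are unit vectors.

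Assume \eqref{hyp}, and write $\equiv$ for equality modulo $n^{-2}\E_K$. The Freud equation \eqref{freud} gives $c_n\in n^{-1}\E_K$. Hence \eqref{recP} and \eqref{recQ} reduce to
\begin{equation}\label{reduced}
 \Delta P_n\equiv c_nQ_n^\#-\bar c_nQ_n,\qquad zQ_{n+1}-Q_n\equiv-2c_nP_n.
\end{equation}
We now gain one order, in three steps.

\emph{Step 1: $P_n$ and $Q_n$ on $\Gamma$.} The second relation in \eqref{reduced} and Lemma \ref{sum}(b) give $Q_n\in n^{-1}\E_K$. The first relation then reads $\Delta P_n\equiv0$, so $P_n\in\E_{K+1}$ by Lemma \ref{sum}(a). By \eqref{szego}, the limit of $P_n(z)$ is $\int k_z\,d\sigma$, which is $1$ for $|z|=r$ and $-1$ for $|z|=1/r$. The contour integral in \eqref{freud} now lies in $n^{-1}\E_K$, so that
\begin{equation}\label{cn}
 c_n\equiv\frac1n\sum_{l=1}^m\mu_l\zeta_l^{-n}y_{l,n},\qquad\text{where }y_{l,n}=\zeta_l^nQ_n(\zeta_l).
\end{equation}

\emph{Step 2: $P_n(\zeta_j)$.} By \eqref{reduced}, the sequences $y_{l,n}\in\E_K$ vary slowly:
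\begin{equation}\label{slow}
 \Delta y_{l,n}\equiv-2\zeta_l^nc_nP_n(\zeta_l)\in n^{-1}\E_K.
\end{equation}
Fix $j$, and put $\xi_l=\zeta_j/\zeta_l$ and $g_{l,n}=\mu_ly_{l,n}\overline{y_{j,n}}/n$. Then $g_{l,n}\in n^{-1}\E_K$, and $\Delta g_{l,n}\equiv0$ by \eqref{slow}. Since $Q_n^\#(\zeta_j)=\overline{Q_n(\zeta_j)}$, we get from \eqref{reduced} and \eqref{cn}
\[
 \Delta P_n(\zeta_j)\equiv2i\Im\sum_{l=1}^m\xi_l^ng_{l,n}.
\]
The only term that does not oscillate is the one with $l=j$. It equals $\mu_j|y_{j,n}|^2/n$, which is real, so it drops out. The other terms can be summed by parts:
\[
 \Delta P_n(\zeta_j)\equiv\Delta J_n,\qquad
 J_n=2i\Im\sum_{l\ne j}\frac{\xi_l^ng_{l,n}}{\xi_l-1}\in n^{-1}\E_K.
\]
Apply Lemma \ref{sum}(a) to $P_n(\zeta_j)-J_n$, whose limit is $0$ by Proposition \ref{local}. This gives $P_n(\zeta_j)\in n^{-1}\E_K$.

\emph{Step 3: $Q_n(\zeta_j)$.} By Step 2, \eqref{slow} improves to $\Delta y_{j,n}\equiv0$. Lemma \ref{sum}(a) and Proposition \ref{local} give
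\begin{equation}\label{Qj}
 Q_n(\zeta_j)+\omega_j\zeta_j^{-n-1}\in n^{-1}\E_K.
\end{equation}

This proves \eqref{hyp} for $K+1$. Consequently $c_n\in n^{-1}\E_K$ for every $K$, which is the complete expansion. Formula \eqref{C1} follows from \eqref{cn} and \eqref{Qj} with $K=0$.

The induction also computes the coefficients. Each round consists of multiplications of finite sums, the subtractions in Lemma \ref{sum}, and the integral in \eqref{freud}. The constants of summation are the limits $\pm1$, $0$ and $-\omega_j/\zeta_j$ used above. On each circle of $\Gamma$ the coefficients produced are explicit rational functions of $z$. So the integral can be evaluated by residues, after splitting the Laurent series of $V$ into its positive and negative powers.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Put $W(e^{i\theta})=w(\cos\theta)|\sin\theta|$. For $s=e^{i\theta}$ and real $t$ we have $2|\cos\theta-\cos t|=|s-e^{it}|\,|s-e^{-it}|$ and $2|\sin\theta|=|s-1|\,|s+1|$. So $W$ has the form \eqref{W}, with
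\[
 V(z)=\log h\bigl((z+z^{-1})/2\bigr)+\mathrm{const}.
\]
The parameters $\mu_j$ are $\alpha+\frac12$ at $1$, $\beta+\frac12$ at $-1$, and $\lambda_\nu$ at $e^{\pm i\theta_\nu}$, all greater than $-1/2$.

For any weights $w$ and $W$ related in this way, the $c_n$ are real and the Geronimus relations hold \cite[Theorem 13.1.7]{Simon}. On $[-1,1]$ and with our indexing they read, for $n\ge2$,
\begin{equation}\label{geronimus}
\begin{split}
 4a_n^2&=(1-c_{2n-3})(1-c_{2n-2}^2)(1+c_{2n-1}),\\
 2b_n&=(1-c_{2n-1})c_{2n}-(1+c_{2n-1})c_{2n-2}.
\end{split}
\end{equation}
Insert the expansion of Theorem \ref{circle} and expand the square root. For $\xi\in\Xi$, the sequence $\xi^{2n}$ is a product of integer powers of the $e^{2in\theta_\nu}$. We thus obtain \eqref{expansion}, with explicitly computable coefficients of the stated form. To first order,
\begin{equation}\label{first}
 a_n=\frac12+\frac{c_{2n-1}-c_{2n-3}}4+O(n^{-2}),\qquad
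 b_n=\frac{c_{2n}-c_{2n-2}}2+O(n^{-2}).
\end{equation}

It remains to evaluate \eqref{omega} at $\zeta_j=e^{i\theta_\nu}$, that is, to find the radial limit of $-2\arg D$ there. We use $-2\arg(1-e^{it})=\pi\operatorname{sgn}t-t$ for $0<|t|<2\pi$, and note that $\theta_k<\theta_\nu$ exactly when $k>\nu$. The algebraic factors of \eqref{D} contribute as follows.
\[
\begin{array}{l|l}
 \text{factor of }D & \text{contribution to }-2\arg D\\ \hline
 (1-z)^{\alpha+1/2}(1+z)^{\beta+1/2} & (\alpha+\tfrac12)\pi-(\alpha+\beta+1)\theta_\nu\rule{0pt}{2.8ex}\\[2pt]
 (1-ze^{-i\theta_k})^{\lambda_k}(1-ze^{i\theta_k})^{\lambda_k},\quad k<\nu & -2\lambda_k\theta_\nu\\[2pt]
 (1-ze^{-i\theta_k})^{\lambda_k}(1-ze^{i\theta_k})^{\lambda_k},\quad k=\nu & \lambda_\nu\pi-2\lambda_\nu\theta_\nu\\[2pt]
 (1-ze^{-i\theta_k})^{\lambda_k}(1-ze^{i\theta_k})^{\lambda_k},\quad k>\nu & 2\lambda_k\pi-2\lambda_k\theta_\nu
\end{array}
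\]
The exponential factor contributes $-2\sum_{l\ge1}V_l\sin l\theta_\nu$. This equals the last term of \eqref{Phi}, because $\log h(\cos t)=\mathrm{const}+2\sum_{l\ge1}V_l\cos lt$ and
\[
 \frac{\sin\theta}{\pi}\;\PV\int_0^\pi\frac{\cos lt}{\cos t-\cos\theta}\,dt=\sin l\theta,\qquad l=0,1,2,\dots
\]
The contributions add up to $\Phi_\nu-\theta_\nu+\pi/2$. Hence $\omega_j=ie^{i(\Phi_\nu-\theta_\nu)}$ at $e^{i\theta_\nu}$. Since $D$ has real Taylor coefficients, the value at $e^{-i\theta_\nu}$ is the complex conjugate.

Now \eqref{C1} gives
\begin{align*}
 c_N-c_{N-2}&=\frac1N\sum_{j=1}^m\mu_j\omega_j\zeta_j^{-N}(\zeta_j-\zeta_j^{-1})+O(N^{-2})\\
 &=-\frac4N\sum_{\nu=1}^{n_0}\lambda_\nu\sin\theta_\nu\,\cos\bigl((N+1)\theta_\nu-\Phi_\nu\bigr)+O(N^{-2}),
\end{align*}
since the terms with $\zeta_j=\pm1$ vanish. Taking $N=2n-1$ and $N=2n$ and substituting in \eqref{first}, we obtain \eqref{A1} and \eqref{B1}. \qed

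\begin{thebibliography}{99}\small

\bibitem{BMN} W.C. Bauldry, A. M\'at\'e and P. Nevai, Asymptotics for solutions of systems of smooth recurrence equations, \emph{Pacific J. Math.} 133 (1988), 209--227.

\bibitem{CFJ} P.A. Clarkson, A. Fradi and K. Jordaan, On the asymptotic expansion of the recurrence coefficients for generalized Freud weights, arXiv:2612.11113.

\bibitem{DIK} P. Deift, A. Its and I. Krasovsky, Asymptotics of Toeplitz, Hankel, and Toeplitz+Hankel determinants with Fisher-Hartwig singularities, \emph{Ann. of Math.} 174 (2011), 1243--1299.

\bibitem{FW} P.J. Forrester and N.S. Witte, Bi-orthogonal polynomials on the unit circle, regular semi-classical weights and integrable systems, \emph{Constr. Approx.} 24 (2006), 201--237; arXiv:math/0412394.

\bibitem{FMS} A. Foulqui\'e Moreno, A. Mart\'{\i}nez-Finkelshtein and V.L. Sousa, On a conjecture of A. Magnus concerning the asymptotic behavior of the recurrence coefficients of the generalized Jacobi polynomials, \emph{J. Approx. Theory} 162 (2010), 807--831; arXiv:0905.2753.

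\bibitem{Freud} G. Freud, On the coefficients in the recursion formulae of orthogonal polynomials, \emph{Proc. Roy. Irish Acad. Sect. A} 76 (1976), 1--6.

\bibitem{Golinskii} L. Golinskii, Reflection coefficients for the generalized Jacobi weight functions, \emph{J. Approx. Theory} 78 (1994), 117--126.

\bibitem{IW} M.E.H. Ismail and N.S. Witte, Discriminants and functional equations for polynomials orthogonal on the unit circle, \emph{J. Approx. Theory} 110 (2001), 200--228; arXiv:math/0012259.

\bibitem{KMVV} A.B.J. Kuijlaars, K.T.-R. McLaughlin, W. Van Assche and M. Vanlessen, The Riemann-Hilbert approach to strong asymptotics for orthogonal polynomials on $[-1,1]$, \emph{Adv. Math.} 188 (2004), 337--398.

\bibitem{Magnus} A.P. Magnus, Asymptotics for the simplest generalized Jacobi polynomials recurrence coefficients from Freud's equations: numerical explorations, \emph{Ann. Numer. Math.} 2 (1995), 311--325.

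\bibitem{MMS} A. Mart\'{\i}nez-Finkelshtein, K.T.-R. McLaughlin and E.B. Saff, Asymptotics of orthogonal polynomials with respect to an analytic weight with algebraic singularities on the circle, \emph{Int. Math. Res. Not.} (2006); arXiv:math/0605715.

\bibitem{MNT} A. M\'at\'e, P. Nevai and V. Totik, Extensions of Szeg\H{o}'s theory of orthogonal polynomials, II and III, \emph{Constr. Approx.} 3 (1987), 51--72 and 73--96.

\bibitem{Nevai} P. Nevai, \emph{Orthogonal Polynomials}, Mem. Amer. Math. Soc. 213, 1979.

\bibitem{Simon} B. Simon, \emph{Orthogonal Polynomials on the Unit Circle, Parts 1 and 2}, Amer. Math. Soc. Colloq. Publ. 54, Providence, RI, 2005.

\bibitem{Vanlessen} M. Vanlessen, Strong asymptotics of the recurrence coefficients of orthogonal polynomials associated to the generalized Jacobi weight, \emph{J. Approx. Theory} 125 (2003), 198--237.

\end{thebibliography}

\end{document}
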